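# An elementary proof of global well-posedness for the NLS with white noise dispersion on quantum graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cîmpean and Grecu proved that the subquintic nonlinear Schrödinger equation with white noise dispersion is globally well posed in $L^2$ on every quantum graph with an $L^1$–$L^\infty$ dispersive bound. We give a short, self-contained, pathwise proof. Its ingredients are one second-moment computation, Hölder's inequality and the contraction principle. The same argument extends their energy-domain and scaling-limit theorems beyond star graphs.

## 1. The theorem

Let $\Gamma$ be a metric graph with finitely many edges. Let $\Delta$ be a self-adjoint Laplacian on $L^2=L^2(\Gamma)$, and put $U(a)=e^{ia\Delta}$. We write $\|\cdot\|_q$ for the norm of $L^q(\Gamma)$. The hypothesis of [4] is the following.

**(H)** The eigenfunctions of $\Delta$ span a finite-dimensional space, and the projection $P_c$ onto its orthogonal complement satisfies
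$$\|U(a)P_c\psi\|_\infty\le C|a|^{-1/2}\|\psi\|_1\qquad(a\ne0,\ \psi\in L^1\cap L^2).$$

Eigenfunctions lie in $H^2(\Gamma)\subset L^\infty$. If $(e_j)$ is an orthonormal eigenbasis of their span, then $\|U(a)(1-P_c)\psi\|_\infty\le\sum_j\|e_j\|_\infty^2\|\psi\|_1$. Hence
$$\|U(a)\psi\|_\infty\le C_0\,(1+|a|^{-1/2})\,\|\psi\|_1. \tag{1}$$
This is the only consequence of (H) that we use.

Let $\beta$ be a standard Brownian motion for a filtration $(\mathcal F_t)$ satisfying the usual conditions. Fix $0<\sigma<2$, and set
$$F(z)=|z|^{2\sigma}z,\qquad p=2\sigma+2,\qquad S(t,s)=U(\beta(t)-\beta(s)),\qquad S(t)=S(t,0).$$
As in [4], the equation $dX=i\Delta X\circ d\beta+iF(X)\,dt$ is understood in mild form:
$$X(t)=S(t)X_0+i\int_0^tS(t,s)F(X(s))\,ds. \tag{2}$$

For a general $u\in L^2$, the function $F(u)$ need not be locally integrable, so the integral needs an interpretation. We allow two. A path $u\in C([0,T];L^2)$ is a *solution* if either of the following holds.

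**(a)** $F(u)\in L^1(0,T;L^2)$, and (2) holds with a Bochner integral in $L^2$.

**(b)** $u\in L^p((0,T)\times\Gamma)$, and for each $\psi\in L^1\cap L^2$ and almost every $t$,
$$\langle u(t),\psi\rangle=\langle S(t)X_0,\psi\rangle+i\int_0^t\langle F(u(s)),S(s,t)\psi\rangle\,ds.$$

The last pairing makes sense because $F(u(s))\in L^{p'}$, while $S(s,t)\psi\in L^2\cap L^\infty$ when $\beta(s)\neq\beta(t)$. Sense (a) is the literal reading of (2) in $L^2$. Sense (b) covers the classes $L^r(0,T;L^p)$, with $p\le r<4(\sigma+1)/\sigma$, in which uniqueness is proved in [4, 5].

Following those papers, call $(r,q)$ *admissible* if $(r,q)=(\infty,2)$, or if $2\le r,q<\infty$ and $\frac2r+\frac1q>\frac12$.

**Theorem.** *Assume* (H). *There is an event of probability one on which the following hold for all $X_0\in L^2$ and all $T>0$.*

1. *Equation (2) has a solution $X\in C([0,\infty);L^2)$, in both senses. Every solution on $[0,T]$, in either sense, coincides with $X$.*
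2. *$\|X(t)\|_2=\|X_0\|_2$ for all $t$.*
3. *$X\in L^r(0,T;L^q)$ for every admissible $(r,q)$, and $X\in L^\rho(0,T;L^\infty)$ for every $\rho<4$.*
4. *The map $X_0\mapsto X\in C([0,T];L^2)$ is Lipschitz on bounded sets.*

*If $X_0$ is deterministic, or more generally $\mathcal F_0$-measurable, then $X$ is adapted.*

This contains the main theorem of Cîmpean and Grecu [4, Theorem 2.10].

## 2. Earlier proofs, and what is new

De Bouard and Debussche [5] proved $L^2$ global well-posedness on $\mathbb R^d$ for $\sigma<2/d$. Debussche and Tsutsumi [6] reached $\sigma=2$ on $\mathbb R$. The proof on graphs in [4] follows [5]. It uses Strichartz estimates in expectation, a truncated equation, stopping times and the strong Markov property.

The simplest earlier approaches I know of are pathwise:

- Chouk and Gubinelli [3] prove Strichartz estimates on $\mathbb R$ for sufficiently irregular paths.
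- Duboscq and Réveillac [7] derive Strichartz estimates from a stochastic Hardy–Littlewood–Sobolev inequality. Galeati and Gubinelli [8] give a deterministic version of this.
- Robert [11] transfers the deterministic Strichartz estimates by the occupation time formula, and solves the equation in $U^2$-type spaces. For Brownian motion this uses the boundedness of local time, which follows from Trotter's theorem [12].

These results are not stated for graphs, but the methods of [7, 8, 11] can be adapted to them. They also reach $\sigma=2$, which neither [4] nor this paper treats.

The proof below quotes no Strichartz estimate. It uses no local time, Hardy–Littlewood–Sobolev inequality, interpolation theorem, atomic space or stochastic calculus. Three observations make this possible.

1. The only property of the noise that is needed is $\sup_a\int_0^T|\beta(s)-a|^{-\alpha}ds<\infty$ for $\alpha<1$. A second moment proves it, including the supremum over $a$.
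2. With this property, Hölder's inequality turns (1) directly into an $L^\rho_tL^\infty_x$ estimate. That single estimate gives existence, conservation and all the integrability.
3. No further linear estimate is needed for uniqueness in $L^p_{t,x}$. By Hölder's inequality, the large part of the nonlinearity already lies in the dual space $L^{\rho'}_tL^1_x$.

The individual devices are classical. Second moments of the Fourier transform of an occupation measure go back at least to Berman [2]. Lemma 2 combines Schur's test with the $TT^*$ argument (see [9]). Iteration by mass conservation is Tsutsumi's scheme [13]. Contracting in a weaker metric and splitting $F$ into small and large parts are devices of Kato [10]. Estimating the nonlinearity in $L^1_tL^2_x$ is as in [3, 6]. The contribution here is the resulting proof, together with the extension in Section 4.

## 3. Proof of the theorem

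### The noise

**Lemma 1.** *Almost surely, for all $T>0$ and $0<\alpha<1$,*
$$\sup_{a\in\mathbb R}\int_0^T|\beta(s)-a|^{-\alpha}\,ds<\infty .$$

*Proof.* It suffices to treat integer $T$ and rational $\alpha$, and hence to fix both. Put $\Phi(k)=\int_0^Te^{ik\beta(s)}ds$. Then
$$\mathbb E|\Phi(k)|^2=\int_0^T\!\!\int_0^Te^{-k^2|t-s|/2}\,ds\,dt\le\min(T^2,\,4T/k^2).$$
So $Z=\int_0^\infty k^{\alpha-1}|\Phi(k)|\,dk$ has finite mean, and is almost surely finite.

Let $\gamma$ be the standard Gaussian measure. For real $x$,
$$|x|^{-\alpha}=c_\alpha\int_0^\infty\lambda^{\alpha-1}e^{-\lambda^2x^2/2}\,d\lambda,\qquad e^{-\lambda^2x^2/2}=\int e^{i\lambda\xi x}\,\gamma(d\xi).$$
Take $x=\beta(s)-a$ and integrate in $s$. The point $a$ contributes only a phase, and $|\Phi|$ is even, so
$$\int_0^T|\beta(s)-a|^{-\alpha}ds\le c_\alpha\int_0^\infty\lambda^{\alpha-1}\!\int|\Phi(\lambda\xi)|\,\gamma(d\xi)\,d\lambda=c_\alpha Z\int|\xi|^{-\alpha}\gamma(d\xi).$$
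The right side is finite and independent of $a$. ∎

Fix a continuous path $\beta$ with this property. Everything is now deterministic until Step 4.

### The linear estimate

Choose a sequence $(\psi_j)$ that is dense, for the $L^2$ norm, in $\{\psi\in L^2:\|\psi\|_1\le1\}$. Then
$$\|v\|_\infty=\sup_j|\langle v,\psi_j\rangle|\in[0,\infty]\qquad(v\in L^2). \tag{3}$$
In particular, $\|\cdot\|_\infty$ is lower semicontinuous on $L^2$.

Fix $T>0$ and $2<\rho<4$. Define
$$K(t,s)=C_0\big(1+|\beta(t)-\beta(s)|^{-1/2}\big),\qquad A=\sup_{0\le t\le T}\|K(t,\cdot)\|_{L^{\rho/2}(0,T)}.$$
Lemma 1 with $\alpha=\rho/4$ gives $A<\infty$. For $I=[t_0,t_1]\subset[0,T]$, put
$$\|u\|_I=\max\Big\{\sup_{t\in I}\|u(t)\|_2,\ \ A^{-1/2}\|u\|_{L^\rho(I;L^\infty)}\Big\}.$$

**Lemma 2.** *For measurable $f,g\ge0$ on $[0,T]$,*
$$\iint K(t,s)f(s)g(t)\,ds\,dt\le A\,\|f\|_{L^{\rho'}}\|g\|_{L^{\rho'}}. \tag{4}$$
*For $\varphi\in L^2$ and $h\in L^1(I;L^2)$, the function $u(t)=S(t,t_0)\varphi+i\int_{t_0}^tS(t,s)h(s)\,ds$ belongs to $C(I;L^2)$, and*
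$$\|u\|_I\le\|\varphi\|_2+\int_I\|h(s)\|_2\,ds. \tag{5}$$

*Proof.* To prove (4), normalise $f$ and $g$ in $L^{\rho'}$ and write
$$Kfg=\big(K^{\rho/2}f^{\rho'}\big)^{1/\rho}\,\big(K^{\rho/2}g^{\rho'}\big)^{1/\rho}\,\big(f^{\rho'}g^{\rho'}\big)^{1-2/\rho}.$$
Since $K$ is symmetric, Hölder's inequality bounds the double integral by $A^{1/2}\cdot A^{1/2}\cdot1$.

Next let $m(t)=\max_{j\le N}|\langle S(t)\varphi,\psi_j\rangle|$ and $g=m^{\rho-1}$. Choose measurably a unimodular multiple $e(t)$ of one of $\psi_1,\dots,\psi_N$ such that $\langle S(t)\varphi,e(t)\rangle=m(t)$. By (1),
$$|\langle S(s)^*e(s),S(t)^*e(t)\rangle|\le K(t,s).$$
The Cauchy–Schwarz inequality and (4) therefore give
$$\|m\|_{L^\rho}^\rho=\Big\langle\varphi,\int_0^Tg(t)S(t)^*e(t)\,dt\Big\rangle\le\|\varphi\|_2\Big(\iint K(t,s)g(s)g(t)\,ds\,dt\Big)^{1/2}\le A^{1/2}\|\varphi\|_2\|m\|_{L^\rho}^{\rho-1}.$$
As $m$ is bounded, $\|m\|_{L^\rho}\le A^{1/2}\|\varphi\|_2$. Letting $N\to\infty$ yields
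$$\|S(\cdot)\varphi\|_{L^\rho(0,T;L^\infty)}\le A^{1/2}\|\varphi\|_2,$$
so $\|S(\cdot)\varphi\|_I\le\|\varphi\|_2$. Finally,
$$u(t)=S(t)\Big(S(t_0)^*\varphi+i\int_{t_0}^tS(s)^*h(s)\,ds\Big).$$
This formula shows that $u$ is continuous, and (5) follows from it by Minkowski's inequality. ∎

### The nonlinear equation

Since $\sigma<2$, we may take $\max(2,2\sigma)<\rho<4$. The real derivative of $F$ at $z$ has norm $(2\sigma+1)|z|^{2\sigma}$, so
$$\|F(u)-F(v)\|_2\le5\big(\|u\|_\infty^{2\sigma}+\|v\|_\infty^{2\sigma}\big)\|u-v\|_2. \tag{6}$$

**Step 1: existence and conservation.** Let $M=\|X_0\|_2$. Let $n$ be the least positive integer such that
$$\eta:=(T/n)^{1-2\sigma/\rho}\,(2MA^{1/2})^{2\sigma}\le\tfrac1{20}.$$
Take an interval $I=[t_0,t_0+T/n]\subset[0,T]$ and a datum $\varphi$ with $\|\varphi\|_2=M$. The set
$$B=\{u\in C(I;L^2):\|u\|_I\le2M\}$$
is complete for the metric $d(u,v)=\sup_I\|u-v\|_2$, by (3) and Fatou's lemma.

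For $u\in B$, Hölder's inequality gives $\int_I\|u\|_\infty^{2\sigma}dt\le\eta$. So (6) gives
$$\int_I\|F(u)-F(v)\|_2\,dt\le\tfrac12\,d(u,v)\qquad(u,v\in B).$$
Taking $v=0$ gives $\int_I\|F(u)\|_2\,dt\le M$. By (5), the map
$$\Psi u(t)=S(t,t_0)\varphi+i\int_{t_0}^tS(t,s)F(u(s))\,ds$$
is thus a contraction of $B$ into itself.

Let $u$ be its fixed point. The function $y(t)=S(t)^*u(t)$ is absolutely continuous, with $y'=iS(t)^*F(u)$. Hence, almost everywhere,
$$\frac d{dt}\|u\|_2^2=\frac d{dt}\|y\|_2^2=2\operatorname{Re}\Big(i\int_\Gamma|u|^{2\sigma+2}\Big)=0.$$
The final value of $u$ therefore has norm $M$ again. After $n$ such steps we have a solution $X$ on $[0,T]$ in sense (a), with
$$\|X(t)\|_2=M,\qquad\int_0^T\|X\|_\infty^{2\sigma}dt\le n/20. \tag{7}$$

**Step 2: integrability.** Since $F(X)\in L^1(0,T;L^2)$, we may apply Lemma 2 with any exponent in $(2,4)$. Thus $t\mapsto\|X(t)\|_\infty^b$ is integrable for every $0\le b<4$. For finite $r,q\ge2$,
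$$\|X(t)\|_q^r\le M^{2r/q}\,\|X(t)\|_\infty^{\,r(1-2/q)},$$
and the condition $r(1-2/q)<4$ is exactly admissibility. This proves assertion 3. The pair $(p,p)$ is admissible, so $X$ is also a solution in sense (b).

**Step 3: uniqueness and dependence on the datum.** We first show that every solution $u$ lies in $L^\rho(0,T;L^\infty)$. In sense (a), this is (5).

In sense (b), split $F(u)=h+f$, where $h=F(u)1_{\{|u|\le1\}}$. Since $|h|\le|u|$, estimate (5) shows that
$$z(t)=S(t)X_0+i\int_0^tS(t,s)h(s)\,ds$$
lies in $L^\rho(0,T;L^\infty)$. For the large part $f$, note that
$$\frac p{\rho'}+\frac2\rho=p-\frac{2\sigma}\rho\ge2\sigma+1.$$
Hence $|f|\le|u|^{p/\rho'}|u|^{2/\rho}$, and Hölder's inequality gives
$$\|f(s)\|_1\le\|u(s)\|_p^{p/\rho'}\|u(s)\|_2^{2/\rho}.$$
The right side belongs to $L^{\rho'}(0,T)$. Test the equation against each $\psi_j$, and use (1) and (3). For almost every $t$ we get
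$$\|u(t)-z(t)\|_\infty\le\int_0^TK(t,s)\|f(s)\|_1\,ds.$$
By (4) and duality, the right side belongs to $L^\rho(0,T)$. So $u\in L^\rho(0,T;L^\infty)$, as claimed.

Now let $u$ and $v$ be solutions, in either sense, with data $u_0$ and $v_0$. By what we just proved and (6), both are solutions in sense (a). Gronwall's inequality and (6) give
$$\sup_{[0,T]}\|u-v\|_2\le\|u_0-v_0\|_2\,\exp\Big(5\int_0^T\big(\|u\|_\infty^{2\sigma}+\|v\|_\infty^{2\sigma}\big)dt\Big).$$
This proves uniqueness. Together with (7) it proves assertion 4, because $n$ is nondecreasing in $M$. By uniqueness, the solutions for different $T$ agree, and define $X$ on $[0,\infty)$.

**Step 4: adaptedness.** Let $X_0$ be $\mathcal F_0$-measurable, and fix $T$. By Fatou's lemma, the supremum defining $A$ may be taken over rational $t$. So $A$ and $n$ are $\mathcal F_T$-measurable.

On the event $\{n=k\}$, the value $X(T)$ is obtained from $X_0$ and $\beta|_{[0,T]}$ by $k$ successive limits of Picard iterates, each started at $0$. These iterates are measurable, because by (6) the map $F$ is continuous on each closed set $\{v\in L^2:\|v\|_\infty\le R\}$. Hence $X(T)$ is $\mathcal F_T$-measurable. The theorem is proved. ∎

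**Remarks.**

- The proof works for either sign of the nonlinearity.
- It works with $\beta(t)+\mu t$ in place of $\beta(t)$, since the bound on $\mathbb E|\Phi(k)|^2$ is unchanged.
- It works for any strongly continuous unitary group satisfying (1) on a separable $L^2$ space of a $\sigma$-finite measure.

## 4. The energy domain and the scaling limit

This section is not needed for the theorem. It shows that the $L^\infty_x$ estimate also gives the other two principal results of [4].

Let $V$ be the form domain of $-\Delta$. It is a closed subspace of $H^1(\Gamma)$, and its form norm is equivalent to the $H^1$ norm [1, §1.4]. In particular, $V$ embeds in $L^\infty$. By the spectral theorem, $U$ is a strongly continuous unitary group on $V$.

Assume that $F(V)\subset V$. By homogeneity of $F$, this follows from hypothesis (H.2) of [4], which is the same condition for a truncation of $F$. It holds, for example, for Kirchhoff and $\delta$ couplings.

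In [4, §2.4], the next result is proved by explicit resolvent computations, for star graphs that have either no Robin part or a $\delta$ coupling. Those restrictions are unnecessary.

**Corollary.** *Assume* (H), $F(V)\subset V$ *and* $X_0\in V$.

1. *Almost surely, $X\in C([0,\infty);V)$.*
2. *Let $\sigma\ge\frac12$ and let $X_0$ be deterministic. Let $\beta_\varepsilon$ be continuous processes starting at $0$ that converge in law to $\beta$ in $C([0,T])$. Then (2), driven by $\beta_\varepsilon$, has a unique maximal solution $X_\varepsilon\in C([0,\tau_\varepsilon);V)$. Moreover, $\mathbb P(\tau_\varepsilon>T)\to1$, and $X_\varepsilon1_{\{\tau_\varepsilon>T\}}\to X$ in law in $C([0,T];V)$.*

The random dispersion of [4] is the case $\beta_\varepsilon(t)=\varepsilon^{-1}\int_0^tm(s/\varepsilon^2)\,ds$.

*Proof of 1.* The chain rule gives $\|F(u)\|_V\le C_1\|u\|_\infty^{2\sigma}\|u\|_V$. In Step 1, increase $n$ so that also $C_1\eta\le\frac12$. For $\varphi\in V$, add to the definition of $B$ the condition
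$$\sup_I\|u\|_V\le2\|\varphi\|_V.$$
The set $B$ is still complete, because $\|\cdot\|_V$ is lower semicontinuous on $L^2$.

For $u\in B$, the function $F(u)$ is measurable with values in $V$ by Pettis' theorem, and $\int_I\|F(u)\|_V\,dt\le\|\varphi\|_V$. So $\Psi u$ lies in $C(I;V)$ and satisfies the added condition. The fixed point therefore lies in $C(I;V)$. Since $n$ does not depend on $\|\varphi\|_V$, we again reach $T$ in $n$ steps.

*Proof of 2.* As in [4, 6], we use continuity with respect to the driving path. For a continuous path $w$ with $w(0)=0$, the substitution $u(t)=U(w(t))y(t)$ turns the equation into an ordinary differential equation in $V$:
$$y'=G(w(t),y),\qquad y(0)=X_0,\qquad G(a,y)=iU(-a)F(U(a)y).$$
For $\sigma\ge\frac12$, the derivative of $F:\mathbb C\to\mathbb C$ is locally Lipschitz. So $G$ is continuous, and it is Lipschitz in $y$ on bounded subsets of $V$, uniformly in $a$. The Cauchy–Lipschitz theorem gives a unique maximal solution $y_w$.

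Let $O$ be the set of paths $w$ for which $y_w$ exists on $[0,T]$. Take $w\in O$, and let $L$ be a Lipschitz constant for $G$ on the ball of radius $1+\sup_{[0,T]}\|y_w\|_V$. For another path $\tilde w$, as long as $\|y_{\tilde w}-y_w\|_V\le1$, Gronwall's inequality gives
$$\|y_{\tilde w}(t)-y_w(t)\|_V\le e^{LT}\int_0^T\|G(\tilde w(s),y_w(s))-G(w(s),y_w(s))\|_V\,ds.$$
The right side tends to $0$ as $\tilde w\to w$ uniformly. Hence $O$ is open, and $w\mapsto y_w$ is continuous from $O$ to $C([0,T];V)$. The same is true of $w\mapsto U(w)y_w$, because $(a,y)\mapsto U(a)y$ is continuous.

By part 1, $\mathbb P(\beta\in O)=1$. The portmanteau theorem and the continuous mapping theorem now give the two limits. ∎

## References

1. G. Berkolaiko and P. Kuchment, *Introduction to Quantum Graphs*, American Mathematical Society, 2013.
2. S. M. Berman, Local times and sample function properties of stationary Gaussian processes, *Trans. Amer. Math. Soc.* 137 (1969), 277–299.
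3. K. Chouk and M. Gubinelli, Nonlinear PDEs with modulated dispersion I: Nonlinear Schrödinger equations, *Comm. Partial Differential Equations* 40 (2015), 2047–2081.
4. I. Cîmpean and A. Grecu, The nonlinear Schrödinger equation with white noise dispersion on quantum graphs, arXiv:1905.11708.
5. A. de Bouard and A. Debussche, The nonlinear Schrödinger equation with white noise dispersion, *J. Funct. Anal.* 259 (2010), 1300–1321.
6. A. Debussche and Y. Tsutsumi, 1D quintic nonlinear Schrödinger equation with white noise dispersion, *J. Math. Pures Appl.* 96 (2011), 363–376.
7. R. Duboscq and A. Réveillac, On a stochastic Hardy–Littlewood–Sobolev inequality with application to Strichartz estimates for a noisy dispersion, *Ann. H. Lebesgue* 5 (2022), 263–274.
8. L. Galeati and M. Gubinelli, Prevalence of ρ-irregularity and related properties, *Ann. Inst. Henri Poincaré Probab. Stat.* 60 (2024).
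9. J. Ginibre and G. Velo, Smoothing properties and retarded estimates for some dispersive evolution equations, *Comm. Math. Phys.* 144 (1992), 163–188.
10. T. Kato, On nonlinear Schrödinger equations, *Ann. Inst. H. Poincaré Phys. Théor.* 46 (1987), 113–129.
11. T. Robert, Remarks on nonlinear dispersive PDEs with rough dispersion management, arXiv:2410.23038.
12. H. F. Trotter, A property of Brownian motion paths, *Illinois J. Math.* 2 (1958), 425–433.
13. Y. Tsutsumi, $L^2$-solutions for nonlinear Schrödinger equations and nonlinear groups, *Funkcial. Ekvac.* 30 (1987), 115–125.
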